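# Thermal Quarks and Fluctuating Gluon Fields in Two-Color Dense QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-loop calculations with a mean-field Polyakov loop suggest that confinement raises the cost of thermal quarks in dense two-color QCD from the diquark gap $\Delta$ to $2\Delta$. We derive this rule for fluctuating gluon fields, with error bounds uniform in the volume. For every lattice gauge field and every chemical potential, quark loops are exponentially suppressed in their thermal winding number, at a rate that tends to $\Delta/T$ in the continuum. If correlations cluster exponentially, this rate doubles for the pressure, the isospin susceptibility, and all local center-invariant observables. We prove the clustering at low temperature for the fluctuating Polyakov loop model with any gap and density, and for the full gauge theory in two strong-coupling domains. In the model, the neutral gluon self-energy obeys the rule at every spatial momentum, and the factor two is optimal. At the couplings used in simulations, clustering remains an assumption.

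## 1. Introduction

Two-color QCD (QC$_2$D) at finite baryon density and QCD at finite isospin density (QCD$_I$) have positive Euclidean weights, so ideas about dense matter can be tested in them from first principles [1,2]. Simulations point to a cold regime in which quarks fill a Fermi sea while gluons still confine; see Ref. [3] for a recent account. The quark pairs in these theories are color singlets. Their gap $\Delta$ removes the Debye mass and produces no Meissner mass [4].

At nonzero temperature, quarks excited across the gap screen again. If they are treated as free quasiparticles, they screen more than the lattice data allow [5,6]. Kurebayashi, Kojo, and Suenaga (KKS) [7] addressed this by placing the quark loop in a uniform Polyakov loop background $\Phi$. At $\Phi=0$ the Boltzmann factor $e^{-\Delta/T}$ becomes $e^{-2\Delta/T}$, which they read as a sign that thermal excitations are hadrons. Recent simulations find that the electric screening mass is independent of density at $T\simeq39$ MeV and rises with density at $T\gtrsim100$ MeV, and they link this change to deconfinement [8].

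So far, the replacement $\Delta\to2\Delta$ has been a property of one background configuration. In a confining ensemble, however, only the average of the Polyakov loop is small. Single quarks contribute on typical configurations, and the question is whether these contributions cancel in infinite volume.

The closest result known to us is due to Megías, Ruiz Arriola, and Salcedo [9]. They expanded a chiral quark model at zero density in Boltzmann factors, integrated over local Polyakov loops, and found that quark–antiquark pairs come first. That expansion has no error bound and contains neither spatial gluons nor a Fermi sea.

In this paper, we prove the cancellation at finite density. In lattice units the relevant energy is

$$
E=\operatorname{arsinh}\big(\Delta\,e^{-\mu_q}\big),\tag{1}
$$

which tends to $\Delta$ in the continuum limit. For every $E'<E$ we obtain the following.

1. On every gauge configuration, quark loops that wind $n$ times around the thermal circle are $O(e^{-|n|E'/T})$ per site.
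2. At any gauge coupling, exponential clustering implies $\langle\Phi\rangle=O(e^{-E'/T})$. Thermal quarks then contribute $O(e^{-2E'/T})$ to local center-invariant observables. The same holds in QCD$_I$ for any $N_c$.
3. Clustering holds in three explicit domains. One is the KKS gluon model without the mean-field approximation, at low $T$, for every $\Delta>0$ and $\mu_q$. There the squared Debye mass is $O(e^{-2E'/T})$, with no further assumption.

As in the KKS quark loop, $\Delta$ is a prescribed uniform pairing field. In the full lattice theory it is the diquark source.

Several tools come from earlier work. Winding numbers are separated with twisted boundary conditions [10]. The propagator bound follows Vafa and Witten [11] and Combes and Thomas [12]. The use of group curvature to prove clustering follows Shen, Zhu, and Zhu [13], who treated pure Yang–Mills theory.

Section 2 defines the gluon sector, and Section 3 adds quarks and bounds their winding loops. Section 4 derives the $2\Delta$ rule from clustering, which Section 5 establishes. Section 6 turns to screening masses, and Section 7 closes with a discussion.

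## 2. Gluon Sector

We use a lattice with $\beta=1/T$ time slices and $V=L^3$ spatial sites, with $\beta,L\ge3$. The letters $x,y,z$ denote spatial sites, and $|x-y|$ is the number of steps between them on the torus. Two gluon sectors are treated in parallel.

### 2.1. Fluctuating Polyakov Loop Model

For $N_c=2$, we divide space into cubic cells of $v$ sites. Each cell, labeled by its corner $x$, carries an angle $\vartheta_x\in(0,\pi)$ and a Polyakov loop $\Phi_x=\cos\vartheta_x$. Its links are $U_0=e^{i\vartheta_x\sigma_3/\beta}$ and $U_i=1$. The angles are integrated with the action

$$
S_g=-\sum_x\ln\sin^2\vartheta_x-8e^{-\beta a}\sum_{\langle xy\rangle}\cos\vartheta_x\cos\vartheta_y ,\tag{2}
$$

where $a>0$ and $\langle xy\rangle$ runs over adjacent cells. For uniform $\vartheta$,

$$
TS_g/V=-bT\big[24\Phi^2e^{-\beta a}+\ln(1-\Phi^2)\big],\qquad b=1/v .
$$

This is the Brauner–Fukushima–Hidaka potential [14] used by KKS. The center transformation is $\vartheta_x\to\pi-\vartheta_x$ for all $x$.

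### 2.2. Lattice Yang–Mills Theory

In the full theory, all links $U_\ell\in SU(N_c)$ are integrated with the Haar measure and the action

$$
S_g=-\frac{2}{g^2}\sum_p\operatorname{Re}\operatorname{tr}U_p .\tag{3}
$$

The center transformation multiplies the temporal links of one time slice by $\zeta\in Z_{N_c}$. In either sector, a function that acquires the factor $\zeta^n$ is said to have center charge $n$.

### 2.3. Local Observables

For variations $U_\ell\to e^{tX_\ell}U_\ell$ we use the metric $|X|^2=\sum_\ell\operatorname{tr}X_\ell^\dagger X_\ell$. For the angles we use the flat metric. Let $\nabla_y$ be the gradient with respect to all variables attached to $y$, at all times. The locality of a smooth gauge-invariant function $f$ near $x$ is measured by

$$
\|f\|_x=\sup|f|+\max_y e^{\alpha|x-y|}\sup|\nabla_yf| .\tag{4}
$$

The rate $\alpha>0$ is fixed in Section 3.2. For the Polyakov loop, Wilson loops of fixed size, and gauge-invariant field-strength correlators at fixed separation, this norm is bounded by a power of $\beta$.

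Constants $C$ and $p$ may depend on the couplings and on $E'$, but never on $L$, $\beta$, or the configuration. We write $A\lesssim B$ for $|A|\le C\beta^pB$. Since $E'<E$ is arbitrary, the power of $\beta$ can be absorbed in the final bounds by lowering $E'$.

## 3. Including Quarks: Winding Expansion

### 3.1. The Quark Determinant

Let $\mathcal U_\nu$ be the unitary covariant shift in direction $\nu$, antiperiodic in time. Set $P^\pm_\nu=(1\pm\gamma_\nu)/2$ and $\mu_\nu=\mu_q\delta_{\nu0}$, with $\mu_q\ge0$. Two flavors of Wilson quarks with a pairing field $\Delta>0$ have the weight [15]

$$
e^{W}=\det(M^\dagger M+\Delta^2),\qquad
M=M_q+4-\sum_\nu\big(e^{\mu_\nu}P_\nu^-\mathcal U_\nu+e^{-\mu_\nu}P_\nu^+\mathcal U_\nu^\dagger\big).\tag{5}
$$

For $N_c=2$ this describes QC$_2$D. For general $N_c$ it describes QCD$_I$ with a pion source.

In Nambu–Gor'kov form, $e^W=\det D$, where

$$
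D=\Delta-iQ,\qquad Q=\begin{pmatrix}0&M\\M^\dagger&0\end{pmatrix}.
$$

The Hermitian operator $Q$ is a mass term plus $\sum_\nu(B_\nu+B_\nu^\dagger)$, with

$$
B_\nu=-\,\mathcal U_\nu\otimes\begin{pmatrix}0&e^{\mu_\nu}P^-_\nu\\e^{-\mu_\nu}P^+_\nu&0\end{pmatrix},
\qquad B_\nu^2=0,\qquad\|B_\nu\|=e^{\mu_\nu}.\tag{6}
$$

We will use that $B^2=0$ implies $\|B\pm B^\dagger\|=\|B\|$.

We now twist the temporal hopping by $B_0\to e^{i\theta}B_0$ and $B_0^\dagger\to e^{-i\theta}B_0^\dagger$. Real $\theta$ is an imaginary chemical potential for the charge that $\Delta$ leaves unbroken. This charge is isospin in QC$_2$D and quark number in QCD$_I$.

Let $\operatorname{Tr}_x$ be the trace over all indices, including time, at the site $x$. Define $w_x(\theta)=\operatorname{Tr}_x\ln D(\theta)$, so that $W(\theta)=\sum_xw_x(\theta)$. Conjugation by the phase $e^{2\pi it/\beta}$ shifts $\theta$ by $2\pi/\beta$. Hence

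$$
w_x(\theta)=\sum_{n\in\mathbb Z}w_x^{(n)}e^{in\beta\theta},\qquad W^{(n)}=\sum_xw_x^{(n)} .\tag{7}
$$

The coefficient $w^{(n)}_x$ collects the loops of winding number $n$, and it has center charge $n$. In the gauge theory, this is because a center transformation equals a twist with $e^{i\beta\theta}=\zeta$, up to conjugation by a time-dependent phase. In the model, $\vartheta\to\pi-\vartheta$ equals an exchange of the two colors followed by the twist $\theta=\pi/\beta$.

### 3.2. A Bound for Arbitrary Gluon Fields

Fix $0<E'<E$ and set $\varepsilon=e^{-\beta E'}$. By Equation (1), we can choose $\alpha>0$ such that

$$
\eta\equiv\Delta-e^{\mu_q}\sinh E'-3\sinh\alpha>0 .
$$

**Result 1.** *For all $M_q$, $\mu_q$, and $\Delta>0$,*

$$
\|w_x^{(n)}\|_x\le C\beta\,\varepsilon^{|n|}.\tag{8}
$$

To prove this, take $|\operatorname{Im}\theta|\le E'$ and conjugate $Q(\theta)$ by $e^{\alpha\rho}$, where $\rho(x)=|x-y|$. A forward hop is multiplied by $e^{d}$ and its reverse by $e^{-d}$. Here $|d|\le E'$ in time and $|d|\le\alpha$ in space. The anti-Hermitian part generated in direction $\nu$ is $\tilde B_\nu-\tilde B_\nu^\dagger$, where $\tilde B_\nu=(\sinh d)B_\nu$ up to a phase.

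Since $\tilde B_\nu^2=0$, the total anti-Hermitian part has norm at most $e^{\mu_q}\sinh E'+3\sinh\alpha$. It follows that

$$
\operatorname{Re}\big\langle\psi,e^{\alpha\rho}D(\theta)e^{-\alpha\rho}\psi\big\rangle\ge\eta\|\psi\|^2 .
$$

For $\lambda\ge0$, the blocks of $G_\lambda=(D(\theta)+\lambda)^{-1}$ between two spatial sites therefore obey

$$
\|(G_\lambda)_{xy}\|\le\frac{e^{-\alpha|x-y|}}{\eta+\lambda}.\tag{9}
$$

The representation

$$
\ln D=\int_0^\infty d\lambda\,\big[(1+\lambda)^{-1}-G_\lambda\big]=\int_0^\infty d\lambda\,\frac{(D-1)G_\lambda}{1+\lambda}
$$

shows that $w_x(\theta)$ is analytic in the strip. It is bounded by $C\beta$, because $\operatorname{Tr}_x$ runs over $8N_c\beta$ components.

A variation of the variables at $y$ changes $D$ by an operator $D'$ supported within a fixed distance of $y$. It changes $w_x$ by $\int_0^\infty d\lambda\operatorname{Tr}_x[G_\lambda D'G_\lambda]$. Equation (9) then gives $\|w_x(\theta)\|_x\le C\beta$ throughout the strip.

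Finally, we move the contour of the Fourier integral for $w_x^{(n)}$ to $\operatorname{Im}\theta=-E'\operatorname{sgn}n$. This supplies the factor $\varepsilon^{|n|}$ and proves Equation (8). No expansion in the coupling or in the hopping was used.

### 3.3. Switching on Thermal Quarks

The thermal quark action is $W^T=\sum_{n\ne0}W^{(n)}=\sum_xw_x^T$. In a uniform background it is the usual sum of Boltzmann factors, while $-TW^{(0)}$ is the zero-point energy. We interpolate with

$$
S_h=S_g-W^{(0)}-hW^T,\qquad0\le h\le1 .\tag{10}
$$

Let $\langle\cdot\rangle_h$, $Z_h$, and $P_h=(T/V)\ln Z_h$ be the corresponding average, partition function, and pressure.

The physical theory is $h=1$. The theory at $h=0$ retains all gluon fluctuations and all nonwinding quark loops, and it is exactly center symmetric. The thermal quark contribution to $f$ is $\langle f\rangle_1-\langle f\rangle_0$.

## 4. Thermal Quarks in Confined Matter

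### 4.1. Clustering

We say that the theory *clusters* if there are $K,m_*>0$ such that

$$
|\operatorname{Cov}_h(f_1,f_2)|\le\frac1K\sum_{x,y}e^{-m_*|x-y|}\,\sup|\nabla_xf_1|\,\sup|\nabla_yf_2|\tag{11}
$$

for all smooth gauge-invariant $f_1,f_2$, all $L$, all $h\in[0,1]$, and all sufficiently large $\beta$. This is a spatial mass gap that includes the channels with center charge. At $h=0$ it excludes long-range order of the Polyakov loop, so it is a confinement condition.

Set $c=\tfrac12\min(\alpha,m_*)$. Inserting Equation (4) into Equation (11) and summing gives

$$
|\operatorname{Cov}_h(f_1,f_2)|\le C\|f_1\|_x\|f_2\|_y\,e^{-c|x-y|}.\tag{12}
$$

We also need the third cumulant $\kappa_h(f_1,f_2,f_3)=\operatorname{Cov}_h(f_1,\delta f_2\,\delta f_3)$, where $\delta f=f-\langle f\rangle_h$. The gradient of $\delta f_2\,\delta f_3$ at a site $x'$ is at most

$$
2\|f_2\|_y\|f_3\|_z\big(e^{-\alpha|x'-y|}+e^{-\alpha|x'-z|}\big).
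$$

Equation (11) thus yields decay in the distance from $x$ to the nearer of $y$ and $z$.

Now $\kappa_h$ is symmetric in its arguments, and one of any three points lies at least half their diameter from both of the others. Singling out that point, we obtain

$$
|\kappa_h(f_1,f_2,f_3)|\le C\|f_1\|_x\|f_2\|_y\|f_3\|_z\,e^{-c(|x-y|+|x-z|)/4}.\tag{13}
$$

### 4.2. From $\Delta$ to $2\Delta$

**Result 2.** *If the theory clusters, then uniformly in the volume and in $h$,*

$$
\langle f\rangle_h\lesssim\varepsilon\,\|f\|_x\quad\text{for }f\text{ of nonzero center charge},\tag{14}
$$

$$
\langle f\rangle_h-\langle f\rangle_0\lesssim\varepsilon^2\|f\|_x\quad\text{for center-invariant }f,\tag{15}
$$

$$
P_1-P_0\lesssim\varepsilon^2,\qquad\chi\lesssim\varepsilon^2 .\tag{16}
$$

*Here $\chi=-\partial_\theta^2P_1|_{\theta=0}$ is the susceptibility of the unbroken charge.*

We begin with Equation (14). Center symmetry gives $\langle f\rangle_0=0$. Moreover,

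$$
\partial_h\langle f\rangle_h=\sum_y\operatorname{Cov}_h(f,w_y^T)\lesssim\varepsilon\|f\|_x
$$

by Equations (8) and (12). Integrating over $h$ proves the claim.

For Equation (15), Taylor's formula gives the exact identity

$$
\langle f\rangle_h-\langle f\rangle_0=h\operatorname{Cov}_0(f,W^T)+\int_0^hdh'\,(h-h')\,\kappa_{h'}(f,W^T,W^T).\tag{17}
$$

In the first term, center symmetry removes every winding number that is not a multiple of $N_c$. What remains is $\lesssim\varepsilon^{N_c}\|f\|_x$. The second term is a double sum over sites with two factors of $w^T$. By Equation (13) the sum converges uniformly in $L$, and it is $\lesssim\varepsilon^2\|f\|_x$. This proves Equation (15).

These estimates extend to observables that themselves contain a quark loop. Suppose that $F=\sum_nF^{(n)}$, where $F^{(n)}$ has center charge $n$ and $\|F^{(n)}\|_x\lesssim\varepsilon^{|n|}$. Apply Equation (15) to $n=0$, Equation (14) to $n=\pm1$, and the norm bound to $|n|\ge2$. The result is

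$$
\langle F\rangle_h-\langle F^{(0)}\rangle_0\lesssim\varepsilon^2 .\tag{18}
$$

The pressure bound follows from $\partial_h\ln Z_h=\sum_x\langle w_x^T\rangle_h$, since $w_x^T$ has no $n=0$ part. For the susceptibility, we write

$$
\chi=-\frac TV\Big[\langle\partial_\theta^2W\rangle_1+\operatorname{Var}_1(\partial_\theta W)\Big].
$$

Neither derivative has an $n=0$ part. The derivatives add only powers of $n\beta$, which leave the sums over $n$ convergent. The first term is therefore controlled by Equation (18), and the second by Equation (12). This completes the proof.

Equation (17) shows what the thermal excitations are. Its leading terms describe one quark line wound $N_c$ times, or two lines whose total center charge vanishes. Clustering keeps the two lines together. For this reason the threshold is $2E$ for every $N_c$, although setting the background to its confining value would suggest $N_cE$.

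### 4.3. Deconfined Matter and Small Volumes

Some confinement condition is necessary. For $N_c=2$, let $W_{\rm odd}$ be the sum of the odd windings. Center symmetry at $h=0$ and Equation (8) give, at any coupling,

$$
\ln(Z_1/Z_0)-\ln\langle\cosh W_{\rm odd}\rangle_0\lesssim V\varepsilon^2 .\tag{19}
$$

Jensen's inequality implies $\ln\langle\cosh W_{\rm odd}\rangle_0\ge\langle|W_{\rm odd}|\rangle_0-\ln2$. Suppose that center symmetry breaks spontaneously, with $\langle|W_{\rm odd}|\rangle_0/V\to\sigma>0$. The thermal pressure is then at least $T\sigma$, up to terms $\lesssim\varepsilon^2$. It is of first order in the single-quark amplitude.

In a fixed volume, on the other hand, the doubling requires no confinement. Bounding each factor in Equation (17) by its supremum gives

$$
\langle f\rangle_1-\langle f\rangle_0\lesssim V^2\varepsilon^2\sup|f|
$$

for any bounded center-invariant $f$, however nonlocal. This is the familiar color-singlet constraint in a finite box [16]. The role of clustering is to remove the factor $V^2$.

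The distinction matters in practice. In a deconfined box that tunnels between $\Phi=\pm1$, one has $W_{\rm odd}\simeq\pm N_q$, where $N_q$ is the thermal quark number. Single-quark effects are then multiplied by $\langle\Phi\rangle\simeq\tanh N_q$. For light quarks near the Fermi surface,

$$
N_q\simeq\frac{4V\mu_q^2}{\pi^2}\sqrt{2\pi\Delta T}\,e^{-\Delta/T}.\tag{20}
$$

The coldest data analyzed by KKS have $L=2.21$ fm and $T=44$ MeV. At $\mu_q=705$ MeV, Equation (20) gives $N_q\simeq0.25$ for $\Delta=250$ MeV and $N_q\simeq0.7$ for $\Delta=200$ MeV. Weak screening in that box could thus be partly a finite-volume effect.

## 5. Domains in Which Clustering Holds

Let $s=\sinh E=\Delta e^{-\mu_q}$, and define

$$
c_1=\frac8s+\frac8{s^2},\qquad c_2=\frac8\Delta\Big(1+\frac6s+\frac6{s^2}\Big).
$$

**Result 3.** *For any $M_q$, Equation (11) holds in each of the following cases:*

- *(a) the model of Section 2.1, for $T\le T_0$, if $24e^{-a/T_0}+vT_0c_1<1$;*
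- *(b) the full gauge theory, at every $T$, if $48/g^2+c_1<N_c/2$;*
- *(c) the full gauge theory, at sufficiently low $T$, if $48/g^2+c_2<N_c/2$.*

Case (a) covers every $\Delta>0$ and $\mu_q$ at low temperature, including a Fermi sea with an arbitrarily small gap. Without quarks, its condition reduces to $T<a/\ln24\simeq270$ MeV, which is the whole confined phase of the mean-field potential.

Case (b) covers every gap and density once $N_c$ is large enough, at fixed $g^2N_c>96$.

Case (c) includes $N_c=2$ with $g^2>48$. At any fixed $E>0$, however small, $c_2$ tends to zero as $\mu_q$ grows. With $M_q+4\simeq e^{\mu_q}$, this is the heavy-dense regime between onset and saturation.

### 5.1. Clustering from Convexity

We use the Helffer–Sjöstrand representation [17]. Consider a measure proportional to $e^{-S}$ on a compact Riemannian manifold or on $\mathbb R^n$, with $\operatorname{Ric}+\operatorname{Hess}S$ bounded below by a positive constant. Then

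$$
\operatorname{Cov}(f_1,f_2)=\langle df_1\cdot\mathcal A^{-1}df_2\rangle,\qquad\mathcal A=\nabla^*\nabla+\operatorname{Ric}+\operatorname{Hess}S .\tag{21}
$$

The operator $\mathcal A$ acts on one-forms, and $\nabla^*$ is the adjoint with respect to the measure.

Along the geodesic $e^{tX}U$, with $\theta$ real and $G=D^{-1}$,

$$
W''=\operatorname{Tr}(GD'')-\operatorname{Tr}(GD'GD').\tag{22}
$$

Here $\|G\|\le1/\Delta$. Each $P_\nu^\pm$ has rank two, so the Hilbert–Schmidt and trace norms satisfy

$$
\|D'\|_2^2\le8u^2|X|^2,\qquad\|D''\|_1\le8u|X|^2,\qquad u=e^{\mu_q}.\tag{23}
$$

Consequently,

$$
|W''|\le c_1|X|^2 .\tag{24}
$$

The quark part of $S_h$ is $-(1-h)W^{(0)}-hW(0)$, and $W^{(0)}$ is the average of $W(\theta)$ over real $\theta$. Bounds that are uniform in real $\theta$ therefore hold for every $h\in[0,1]$.

Write $H=\operatorname{Hess}S_h$. Equations (9), (22), and (23) show that its off-diagonal blocks obey $\|H_{xy}\|\le Ce^{-\alpha|x-y|}$, with no power of $\beta$. For $\rho(x)=|x-y|$, Schur's test gives

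$$
\big\|e^{m_*\rho}He^{-m_*\rho}-H\big\|\le C\sum_{z\in\mathbb Z^3}e^{-\alpha|z|}\big(e^{m_*|z|}-1\big).
$$

Suppose now that

$$
\operatorname{Ric}+H\ge2K>0\tag{25}
$$

uniformly, and choose $m_*$ so small that the preceding norm is at most $K$.

The configuration space is a product over sites. The weight $e^{m_*\rho}$ therefore commutes with $\operatorname{Ric}$ and with $\nabla^*\nabla\ge0$. Hence the symmetric part of $e^{m_*\rho}\mathcal Ae^{-m_*\rho}$ is at least $K$, and

$$
\|(\mathcal A^{-1})_{xy}\|\le e^{-m_*|x-y|}/K .
$$

Equation (21) now gives Equation (11), even with $L^2$ norms in place of the suprema. It remains to verify Equation (25).

### 5.2. The Polyakov Loop Model

Here $\operatorname{Ric}=0$, and the Haar term has second derivative $2/\sin^2\vartheta\ge2$.

The second variation of $\cos\vartheta_x\cos\vartheta_y$ is at most $\delta\vartheta_x^2+\delta\vartheta_y^2$ in magnitude. Each cell has six neighbors, so the coupling in Equation (2) contributes at most $48e^{-\beta a}|\delta\vartheta|^2$.

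A change of the angle acts on each temporal link of its cell through $X=i\sigma_3\delta\vartheta/\beta$. Thus $|X|^2=2vT|\delta\vartheta|^2$, and Equation (24) gives

$$
H\ge2\big(1-24e^{-\beta a}-vTc_1\big).
$$

The Haar measure thus dominates the quark back-reaction at low temperature.

To handle the endpoints, replace $-\ln\sin^2\vartheta$ by smooth functions on $\mathbb R$ with second derivative at least $2$. Choose them to increase to $-\ln\sin^2\vartheta$ on $(0,\pi)$ and to $+\infty$ outside. All other terms obey the same bounds for every real $\vartheta$. The $L^2$ form of Equation (11) passes to the limit with unchanged constants. This proves (a).

### 5.3. The Full Gauge Theory

In our metric, $\operatorname{Ric}=N_c/2$ [13]. The second variation of $\operatorname{Re}\operatorname{tr}U_p$ is at most $4\sum_{\ell\in p}|X_\ell|^2$ in magnitude, and each link belongs to six plaquettes. Hence $|S_g''|\le(48/g^2)|X|^2$. Together with Equation (24), this proves (b).

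For (c), let $W_{\rm st}$ and $G_{\rm st}$ be the action and propagator with the spatial hopping removed. A gauge transformation makes the temporal links at each $x$ constant and diagonal. They then merely shift $\theta$ for each color, so $W_{\rm st}^{(0)}$ does not depend on the gauge field.

The contour shift of Section 3.2, applied to Equation (22), bounds the Hessian of $W_{\rm st}^T$ by $C\varepsilon$. This tends to zero with $T$.

For the remainder, the spatial hopping has norm at most $3$, so $\|G-G_{\rm st}\|\le3/\Delta^2$. Split $D'$ and $D''$ into temporal and spatial parts. The spatial parts obey Equation (23) with $u=1$. Subtracting the two versions of Equation (22) gives

$$
|W''-W_{\rm st}''|\le\Big[\frac8\Delta+\frac{24u}{\Delta^2}+\frac8{\Delta^2}+\frac{16u}{\Delta^2}+\frac{48u^2}{\Delta^3}\Big]|X|^2\le c_2|X|^2 .
$$

The first two terms come from $\operatorname{Tr}GD''$, and the last three from $\operatorname{Tr}GD'GD'$. This proves (c).

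## 6. Gluon Self-Energy and Screening Masses

### 6.1. Neutral Gluons

We now return to the quantity studied by KKS. In the model of Section 2.1, multiply the links by $e^{igA^3_\mu(x)\sigma_3/2}$, where $A^3_\mu$ is a static probe. The quark loop, averaged over the exact distribution of Polyakov loops, is

$$
\Pi^{33}_{\mu\nu}(\vec k)=-\frac TV\sum_{x,y}e^{i\vec k\cdot(x-y)}\Big\langle\frac{\partial^2W}{\partial A^3_\mu(x)\,\partial A^3_\nu(y)}\Big\rangle_1\bigg|_{A^3=0}.\tag{26}
$$

Let $F_x(\theta)$ be the sum over $y$ at fixed $x$, before averaging and with the twist included. It has the form of Equation (22).

Differentiating with respect to $\vartheta_z$ produces a closed chain of propagators through $x$, $y$, and $z$. By Equation (9), this chain is $\lesssim e^{-\alpha(|x-y|+|y-z|+|z-x|)}$. Summing over $y$ and shifting the contour gives $\|F_x^{(n)}\|_x\lesssim\varepsilon^{|n|}$, uniformly in $\vec k$.

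The color exchange in the center transformation reverses both probes, so $F_x^{(n)}$ has center charge $n$. Equation (18) therefore applies.

Let $\Pi^{33,(0)}$ denote Equation (26) with only nonwinding loops and the average taken at $h=0$. A constant $A_0^3$ twists the two colors in opposite directions, which leaves the $\theta$ average of each unchanged. Hence $\Pi_{00}^{33,(0)}(0)=0$. Combining this with Result 3(a), we obtain

$$
\big|\Pi^{33}_{\mu\nu}(\vec k)-\Pi^{33,(0)}_{\mu\nu}(\vec k)\big|\le Ce^{-2E'/T},\qquad
|m_D^2|\equiv|\Pi^{33}_{00}(0)|\le Ce^{-2E'/T}.\tag{27}
$$

These bounds hold at low $T$ for every $E'<E$, every density and gap, and every volume. They cover both electric and magnetic components.

### 6.2. Optimality of the Exponent

A solvable limit shows that the factor two cannot be increased. Drop the spatial hopping and the neighbor coupling, and take $v=1$ and $M_q+4=e^{\mu_q}>1$. The proofs above still apply. The product over Matsubara frequencies gives, per site and up to a constant,

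$$
W=4\ln(1+2r\cos\vartheta+r^2)+\cdots,\qquad r=e^{-\beta E_0},\qquad2\sinh\frac{E_0}2=\Delta e^{-\mu_q}.
$$

The omitted antiparticle term has a larger energy.

To the required order, $-\partial_\vartheta^2W=8r\cos\vartheta-16r^2\cos2\vartheta$. The weight $\sin^2\vartheta\,e^W$ gives $\langle\cos\vartheta\rangle\simeq2r$ and $\langle\cos2\vartheta\rangle\simeq-1/2$. Since $\vartheta=\beta gA_0^3/2$,

$$
m_D^2=\frac{g^2\beta}4\langle-\partial_\vartheta^2W\rangle=6g^2\beta\,e^{-2\beta E_0}\,[1+o(1)].\tag{28}
$$

The ratio $E_0/E$ tends to one as the gap becomes small in lattice units. Equation (27) is therefore sharp in its exponent.

The mean-field approximation misses the coefficient in this limit. It gives $4$ in place of $6$ at $\Phi=0$, and $12$ at the self-consistent value $\Phi\simeq4r$.

### 6.3. Charged Gluons

Center invariance is essential in Equation (15). Consider the continuum thermal quark potential in a uniform background $\mathcal R=gA_0^3$,

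$$
\Omega_q(\mathcal R)=-4T\sum_{i=\rm p,a}\int_{\vec k}\ln\big(1+2\Phi e^{-\beta\xi_i}+e^{-2\beta\xi_i}\big),\qquad\Phi=\cos\frac{\beta\mathcal R}2 ,
$$

where $\xi_{\rm p,a}$ are the quasiparticle energies. A constant $A_0^1$ replaces $\mathcal R$ by $[\mathcal R^2+(gA_0^1)^2]^{1/2}$. At zero momentum and zero Matsubara frequency, the charged quark loop is therefore

$$
\Pi^{11}_{00}=g^2\frac{\Omega_q'(\mathcal R)}{\mathcal R}=\frac{2g^2\sin(\beta\mathcal R/2)}{\mathcal R}\sum_i\int_{\vec k}\frac1{\cosh\beta\xi_i+\Phi}.\tag{29}
$$

At low $T$, going from $\Phi=1$ to $\Phi=0$ reduces this only by the factor $2/\pi$. It remains of order $e^{-\Delta/T}$.

KKS evaluate the charged loop at the shifted frequency $k_0=\mp\mathcal R$, where this term drops out. At $\Phi=0$, however, $\mathcal R=\pi T$ is not a bosonic Matsubara frequency. The $2\Delta$ rule thus need not apply to a color-averaged static propagator. Landau-gauge propagators are indeed known to depend on the center sector [18], and averaging over center copies removes their center-odd part.

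## 7. Discussion and Summary

We have turned the mean-field replacement $\Delta\to2\Delta$ into a bound that holds for fluctuating gluon fields in infinite volume. A color-singlet gap suppresses each thermal winding on every gauge configuration. Center symmetry removes single windings, and clustering keeps the remaining pairs together.

The conclusion is unconditional in the fluctuating version of the KKS gluon model at low temperature, for every gap and density. It is also unconditional in the full gauge theory in the domains (b) and (c), which include heavy-dense QC$_2$D and, at large $N_c$, QCD$_I$ with light quarks.

Three limitations remain. First, we have not proved clustering at the couplings used in simulations, which would amount to a proof of confinement there. Second, the gap is prescribed. We do not treat its spontaneous formation as the source is removed, a limit in which the Goldstone mode adds power-law thermal corrections. Third, our prefactors are not uniform in the lattice spacing, so the results concern activation energies and do not provide a fit to lattice propagators.

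The analysis also suggests a direct test. The isospin susceptibility in Equation (16) requires neither gauge fixing nor a renormalized Polyakov loop. At fixed source, clustering forces its activation energy to be at least $2E$, however large the volume. If the suppression comes only from the finite box, the susceptibility will instead grow with $V$ until $N_q$ exceeds one. Measurements at two volumes could separate these possibilities.
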